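# A short proof of the strong magnetic field limit for the Vlasov and Vlasov–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the homogenization theorems of Frénod and Sonnendrücker, with their two-scale versions, under the original hypotheses. One application of Arzelà–Ascoli in the rotating frame gives all the limits, including the strong limit of the self-consistent field. The convergence proof uses no two-scale compactness theorem, no estimate on the density or current, no elliptic regularity and no Aubin–Lions lemma. A separate counterexample shows that the uniqueness clause of the original linear theorem is false, so extraction of a subsequence cannot be avoided.

## 1. Statements

Fix $T>0$ and a unit vector $e\in\mathbb R^3$. Let $R_\tau$ be the rotation of angle $\tau$ about $e$, and put $Pv=v_\parallel=(v\cdot e)e$. For a function $h(x,v)$ on $\mathbb R^6$, write $h\circ R$ for $h(x,Rv)$. Brackets denote the scalar product of $L^2(\mathbb R^6)$. We study

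$$
\partial_t f^\varepsilon+v\cdot\nabla_x f^\varepsilon+\Big(E^\varepsilon+v\times\big(B^\varepsilon+\tfrac e\varepsilon\big)\Big)\cdot\nabla_v f^\varepsilon=0,\qquad f^\varepsilon(0)=f_0, \tag{1}
$$

and the limit equation

$$
\partial_t f+v_\parallel\cdot\nabla_x f+(E_\parallel+v\times B_\parallel)\cdot\nabla_v f=0. \tag{2}
$$

Solutions are distributional and belong to $L^\infty(0,T;L^2)$. As usual, we take their representatives that are weakly continuous in time. We say that a bounded sequence $g^k$ converges to $g$ **in $C_w$** if $\langle g^k(t),\varphi\rangle\to\langle g(t),\varphi\rangle$ uniformly on $[0,T]$ for every $\varphi\in L^2$.

**Theorem A (Vlasov).** *Let $f_0\in L^2$. Let $E^\varepsilon,B^\varepsilon$ be bounded in $L^\infty(0,T;L^2(\mathbb R^3))$ and converge to $E,B$ in $L^1(0,T;L^2_{\rm loc})$. Then (1) has solutions with $\|f^\varepsilon(t)\|_2\le\|f_0\|_2$. Every sequence of solutions bounded in $L^\infty(0,T;L^2)$, with $\varepsilon\to0$, has a subsequence along which the following hold.*

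*(a) The functions $g^\varepsilon(t)=f^\varepsilon(t)\circ R_{-t/\varepsilon}$ converge in $C_w$ to a solution $g$ of (2) with datum $f_0$.*

*(b) $f^\varepsilon$ two-scale converges to $F(t,\tau)=\frac1{2\pi}g(t)\circ R_\tau$. That is,*

$$
\int_0^T\langle f^\varepsilon(t),\psi(t,t/\varepsilon)\rangle\,dt\to\int_0^T\!\!\int_0^{2\pi}\langle F,\psi\rangle\,d\tau\,dt
$$

*for all $\psi\in\mathcal X:=L^1(0,T;C(\mathbb R/2\pi\mathbb Z;L^2))$. The profile satisfies $\partial_\tau F+(v\times e)\cdot\nabla_vF=0$. For each $\tau$ it solves (2) with datum $\frac1{2\pi}f_0\circ R_\tau$.*

*(c) $f^\varepsilon$ converges weakly-$*$ in $L^\infty(0,T;L^2)$ to $f=\int_0^{2\pi}F\,d\tau$, which solves (2) with datum $\frac1{2\pi}\int_0^{2\pi}f_0\circ R_\tau\,d\tau$.*

*Whenever the Cauchy problem for (2) has at most one solution, the whole family converges.*

The last condition holds, for example, if $E_\parallel,B_\parallel\in L^1(0,T;L^\infty\cap H^1_{\rm loc})$. Indeed, $L^\infty(0,T;L^2)$ solutions are unique for a divergence-free field $b\in L^1(0,T;H^1_{\rm loc})$ with $b(t,z)/(1+|z|)\in L^1(0,T;L^\infty)$ [DL, Theorem II.2].

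For the nonlinear problem, put

$$
K(x)=\frac{x}{4\pi|x|^3},\qquad \mathcal Eh=K*\!\int h\,dv,\qquad \|h\|_*=\|h\|_2+\|(1+|v|^2)h\|_1 .
$$

Thus $\mathcal Eh=-\nabla u$ with $-\Delta u=\int h\,dv$. The Vlasov–Poisson system is (1) with $B^\varepsilon=0$ and $E^\varepsilon=\mathcal Ef^\varepsilon$.

**Theorem B (Vlasov–Poisson).** *Let $f_0\ge0$ and $\|f_0\|_*<\infty$.*

*(i) For each $\varepsilon$ there is a solution $f^\varepsilon\ge0$ such that $\|f^\varepsilon(t)\|_*$, $\|E^\varepsilon(t)\|_2$ and $\|\nabla E^\varepsilon(t)\|_{7/5}$ are bounded by a constant depending only on $f_0$.*

*(ii) Every sequence of solutions with $\varepsilon\to0$ and $\sup_{\varepsilon,t}\|f^\varepsilon(t)\|_*<\infty$ has a subsequence along which $E^\varepsilon\to E$ in $L^\infty(0,T;L^2_{\rm loc})$ and (a)–(c) hold, with $B=0$ and $E=\mathcal Ef$. Moreover, $F(t,\tau)$ is bounded in $L^1\cap L^2$, and $2\pi\int F\,dv=\int f\,dv$ for every $\tau$.*

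A diagonal extraction makes the solutions and subsequences independent of $T$.

### Relation to the original statements

Theorem A covers Theorems 1.1 and 1.3 of [FS], and Theorem B covers Theorems 1.4 and 1.5. No hypothesis has been added: the solutions considered in [FS] satisfy the bound in B(ii), by Lemma 4.1 there. Conclusion (a) is additional, and we ask for less convergence of the fields in time.

Three assertions in [FS] are false as printed and have been corrected above.

1. Theorems 1.1 and 1.3 assert uniqueness for (2), and convergence of the whole family, for arbitrary $L^\infty_tL^2_x$ fields. Uniqueness is stated there without proof. Section 6 disproves both assertions.
2. Theorem 1.4 bounds $E^\varepsilon$ in $W^{1,7/5}(\mathbb R^3)$. The gradient bound and the $W^{1,7/5}_{\rm loc}$ bound are true, by B(i). But the field of a nonzero nonnegative charge is never in $L^{7/5}(\mathbb R^3)$ (Section 5).
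3. With the normalization $f=\int_0^{2\pi}F\,d\tau$ used in [FS], the definition of $\bar\rho$ in Theorem 1.5 needs a factor $2\pi$.

## 2. Earlier proofs and what is new

There are three established approaches.

* **Two-scale compactness** [FS, FRS, F]. One extracts a profile by the Nguetseng–Allaire theorem, derives and solves a constraint equation, and then averages.
* **Averaging over the gyro-angle** (Golse and Saint-Raymond [GS]; Bostan [B1] for general fast flows). This is the shortest route I know to the linear weak limit (c). It discards the gyrophase, so it does not give $F$. The nonlinear problem needs a further compactness argument for the field.
* **Filtering, or averaging of characteristics** [B2, CCL, FR]. This gives finer information and allows more general geometries, but assumes regular fields. The nonlinear result of [FR] concerns a smoothed Poisson equation.

The standard treatment of the nonlinear term is that of [FS]. One bounds the density in $L^{7/5}$ and the current in $L^{7/6}$, and derives the continuity equation. Elliptic regularity then controls $\nabla E^\varepsilon$ and $\partial_tE^\varepsilon$, and one concludes by Rellich and Aubin–Lions. A variant for unmagnetized $L^1$ solutions [BBC] also ends with Aubin's lemma.

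**The main simplification is the removal of this whole second compactness argument.** The Coulomb field does not see rotations in velocity, so $E^\varepsilon=\mathcal Eg^\varepsilon$. The sequence $g^\varepsilon$ converges weakly, uniformly in time. Finally, $\mathcal E$ is a uniform limit of Hilbert–Schmidt operators on $\|\cdot\|_*$-balls, by the inequality $\|a*b\|_2\le\|a\|_1\|b\|_2$.

The same convergence of $g^\varepsilon$ gives the two-scale profile explicitly, with no constraint equation to solve. The only average to compute is that of the matrix $R_\tau$.

The tools themselves are classical. The rotating frame is the filtering of Schochet [S], already mentioned in [FS]. Weak equicontinuity and truncation of $K$ are standard in the existence theory (see [HH]). Velocity-dependent cutoffs of $K$ occur in Schaeffer's regularity proof [Sf]. What is new, to my knowledge, is the resulting proof of all four theorems from a single extraction, and the counterexample.

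Sections 3 and 4 contain the entire convergence proof. Section 5 proves existence, which [FS] only asserts or quotes, from the same lemmas.

## 3. Convergence in Theorem A

For a $3\times3$ matrix $M$, define the divergence-free transport operator

$$
L_M=v\cdot M\nabla_x+(ME+v\times MB)\cdot\nabla_v ,
$$

and define $L^\varepsilon_M$ likewise with $E^\varepsilon,B^\varepsilon$. These operators are **linear in $M$**. Equation (2) is $\partial_tf+L_Pf=0$, and

$$
\frac1{2\pi}\int_0^{2\pi}R_\tau\,d\tau=P. \tag{3}
$$

Rotations preserve scalar and vector products, and $\partial_\tau R_\tau v=-R_\tau(v\times e)$. The chain rule therefore gives

$$
L_M(h\circ R_\tau)=(L_{R_\tau M}h)\circ R_\tau,\qquad \big(\partial_\tau+(v\times e)\cdot\nabla_v\big)(h\circ R_\tau)=0. \tag{4}
$$

The substitution $f^\varepsilon(t)=g^\varepsilon(t)\circ R_{t/\varepsilon}$ is a smooth volume-preserving change of variables, so it applies to distributional solutions. By (4) with $M=I$, it turns (1) into $\partial_tg^\varepsilon+L^\varepsilon_{R_{t/\varepsilon}}g^\varepsilon=0$. Thus (1) is equivalent to

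$$
\langle g^\varepsilon(t),\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\big\langle g^\varepsilon(s),L^\varepsilon_{R_{s/\varepsilon}}\varphi\big\rangle\,ds
\qquad(\varphi\in C_c^\infty(\mathbb R^6),\ 0\le t\le T). \tag{5}
$$

**Lemma 1.** *Consider a sequence of solutions of (5), with arbitrary values of $\varepsilon>0$. If the solutions and the fields are bounded in $L^\infty(0,T;L^2)$, a subsequence converges in $C_w$.*

*Proof.* By Cauchy–Schwarz, the integrand in (5) is uniformly bounded for each $\varphi$. So the functions $\langle g^\varepsilon(\cdot),\varphi\rangle$ are uniformly bounded and uniformly Lipschitz. Apply Arzelà–Ascoli diagonally to a countable set of test functions dense in $L^2$. The $L^2$ bound extends the convergence to all $\varphi\in L^2$. ∎

**Lemma 2.** *If $g^\varepsilon\to g$ in $C_w$ as $\varepsilon\to0$, then for every $\Psi\in\mathcal X$,*

$$
\int_0^T\langle g^\varepsilon(t),\Psi(t,t/\varepsilon)\rangle\,dt\to\frac1{2\pi}\int_0^T\!\!\int_0^{2\pi}\langle g(t),\Psi(t,\tau)\rangle\,d\tau\,dt .
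$$

*Proof.* Both sides are bounded by $C\|\Psi\|_{\mathcal X}$. By density, it suffices to treat $\Psi=a(t)e^{ik\tau}\varphi$ with $a\in L^1$, $k\in\mathbb Z$ and $\varphi\in L^2$. Uniform convergence lets us replace $\langle g^\varepsilon,\varphi\rangle$ by $\langle g,\varphi\rangle$. The claim is then trivial for $k=0$, and is the Riemann–Lebesgue lemma for $k\ne0$. ∎

*Proof of (a)–(c).* By Lemma 1, extract a subsequence with $g^\varepsilon\to g$ in $C_w$.

(a) Replacing $L^\varepsilon$ by $L$ in (5) makes an error at most

$$
C_\varphi\int_0^T\|(E^\varepsilon-E,B^\varepsilon-B)\|_{L^2(D)}\,ds\to0,
$$

where $D$ is a ball containing the $x$-support of $\varphi$. Apply Lemma 2 to $\Psi(s,\tau)=1_{[0,t]}(s)L_{R_\tau}\varphi$. By linearity and (3), its mean in $\tau$ is $1_{[0,t]}L_P\varphi$. Hence

$$
\langle g(t),\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\langle g(s),L_P\varphi\rangle\,ds,
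$$

which is (2) with datum $f_0$.

(b) The convergence is Lemma 2 with $\Psi(t,\tau)=\psi(t,\tau)\circ R_{-\tau}$. Since $R_\tau P=P$, the first identity in (4) shows that $g\circ R_\tau$ solves (2). The second identity is the stated equation in $\tau$.

(c) In (b), take $\psi$ independent of $\tau$, and integrate the equation (2) for $F$ in $\tau$.

Finally, if (2) has at most one solution, all subsequential limits $g$ coincide, so the whole family converges. ∎

## 4. Convergence in Theorem B

**Lemma 3.** *We have $\|\mathcal Eh\|_2\le C\|h\|_*$. If $g^k\to g$ in $C_w$ and $\|g^k(t)\|_*\le A$ for all $k,t$, then $\|g(t)\|_*\le A$ and $\mathcal Eg^k\to\mathcal Eg$ in $L^2_{\rm loc}$, uniformly in $t$.*

*Proof.* Integration in polar coordinates gives

$$
\|K1_{|x|\le r}\|_1=r,\qquad \|K1_{|x|>r}\|_2\le r^{-1/2}.
$$

Write $h_v=h(\cdot,v)$, so that $\mathcal Eh=\int K*h_v\,dv$. For $n\ge1$, set

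$$
\mathcal E_nh=\int_{|v|\le n}(K1_{|x|>n^{-2}})*h_v\,dv .
$$

For each $v$, split $K$ at the radius $r(v)=\max(n,|v|)^{-2}$. Note that $\|r\|_{L^2(\mathbb R^3)}=Cn^{-1/2}$. The inequality $\|a*b\|_2\le\|a\|_1\|b\|_2$, followed by Cauchy–Schwarz in $v$, gives

$$
\|\mathcal Eh-\mathcal E_nh\|_2\le\int r(v)\|h_v\|_2\,dv+\int_{|v|>n}|v|\,\|h_v\|_1\,dv\le Cn^{-1/2}\|h\|_* . \tag{6}
$$

As $\|\mathcal E_1h\|_2\le\|h\|_1$, the first claim follows.

The set $\{\|h\|_*\le A\}$ is convex and, by Fatou's lemma, closed in $L^2$. It is therefore weakly closed, so $\|g(t)\|_*\le A$.

Take any times $t_k$ and any ball $D$. The functions $h_k=g^k(t_k)-g(t_k)$ tend weakly to $0$. The operator $\mathcal E_n:L^2(\mathbb R^6)\to L^2(D)$ has a square-integrable kernel, so it is compact, and $\mathcal E_nh_k\to0$. By (6), $\limsup_k\|\mathcal Eh_k\|_{L^2(D)}\le2CAn^{-1/2}$. Let $n\to\infty$. ∎

*Proof of B(ii).* Rotations in $v$ change neither $\int h\,dv$ nor $\|h\|_*$. Hence $E^\varepsilon=\mathcal Eg^\varepsilon$, which is bounded in $L^\infty(0,T;L^2)$ by Lemma 3.

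Lemma 1 gives a subsequence with $g^\varepsilon\to g$ in $C_w$. Lemma 3 then gives $E^\varepsilon\to E:=\mathcal Eg$ in $L^\infty(0,T;L^2_{\rm loc})$, so Section 3 yields (a)–(c).

Finally, $2\pi F=g\circ R_\tau$ is bounded in $\|\cdot\|_*$, and

$$
2\pi\int F\,dv=\int g\,dv=\int f\,dv.
$$

In particular $E=\mathcal Ef$. ∎

## 5. Existence and the Sobolev bound

Fix $\varepsilon$. Let $\omega_k\in C_c^\infty(\mathbb R^3)$ be standard even nonnegative mollifiers.

**Existence in Theorem A.** Replace the fields by $\omega_k*E^\varepsilon$ and $\omega_k*B^\varepsilon$. The characteristic flow is then global and preserves volume, so it gives solutions with $L^2$ norm $\|f_0\|_2$. Lemma 1 provides a limit in $C_w$. The mollified fields converge in $L^1(0,T;L^2)$, so (5) passes to the limit.

**Existence in Theorem B.** We use the usual regularization (compare [HH]). The potential $W_k=\omega_k*(4\pi|x|)^{-1}$ is even and nonnegative, and it is bounded together with all its derivatives. With $z=(x,v)$, consider

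$$
\dot X(z)=V(z),\qquad \dot V(z)=\frac{V(z)\times e}{\varepsilon}-\int\nabla W_k\big(X(z)-X(z')\big)f_0(z')\,dz',
$$

with $(X,V)=z$ at $t=0$. This is a globally Lipschitz ODE for $(X-x,V)$ in $L^2(f_0\,dz)$, so it has a global solution.

The resulting field $E_k(t,y)=-\int\nabla W_k(y-X(t,z'))f_0(z')\,dz'$ is continuous, bounded, and smooth in $y$ with bounded derivatives. Its characteristic flow preserves volume and agrees with $(X,V)$ almost everywhere for $f_0\,dz$. Transporting $f_0$ by this flow gives a solution $f_k\ge0$ of (1) with electric field $E_k=\omega_k*\mathcal Ef_k$. Its $L^1$ and $L^2$ norms are constant.

Since $V\cdot(V\times e)=0$ and $\nabla W_k$ is odd, the energy

$$
\int|V|^2f_0\,dz+\iint W_k\big(X(z)-X(z')\big)f_0(z)f_0(z')\,dz\,dz'
$$

has zero time derivative. Its second term is nonnegative. At $t=0$ that term is at most $\|\mathcal Ef_0\|_2^2$, by Plancherel and $|\hat\omega_k|\le1$. Thus $\|f_k(t)\|_*$ is bounded in terms of $f_0$ alone, and by Lemma 3 so is $\|E_k(t)\|_2$.

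By Lemmas 1 and 3, along a subsequence $f_k\circ R_{-t/\varepsilon}\to g^\varepsilon$ in $C_w$ and $E_k\to\mathcal Eg^\varepsilon$ in $L^1(0,T;L^2_{\rm loc})$. So (5) passes to the limit. The function $f^\varepsilon=g^\varepsilon\circ R_{t/\varepsilon}$ is a nonnegative solution with the same bounds.

**The gradient bound.** This classical estimate is part of B(i), but was not used for convergence. For $h\ge0$, put $\rho=\int h\,dv$, $\alpha=\int h^2dv$ and $\beta=\int|v|^2h\,dv$. Splitting at $|v|=r$ gives $\rho\le Cr^{3/2}\alpha^{1/2}+r^{-2}\beta$. Optimizing in $r$ gives

$$
\rho^{7/5}\le C\alpha^{2/5}\beta^{3/5}\le C(\alpha+\beta).
$$

Integrate in $x$ and apply the Calderón–Zygmund inequality $\|\nabla(K*\rho)\|_p\le C_p\|\rho\|_p$, valid for $1<p<\infty$, with $p=7/5$. This completes the proofs of Theorems A and B. ∎

**Why $E\notin L^{7/5}(\mathbb R^3)$.** Suppose $\operatorname{div}E=\rho\ge0$ and $E\in L^{7/5}$. Take $0\le\chi\in C_c^\infty$ equal to $1$ near $0$. Integration by parts and Hölder's inequality give $\int\rho\,\chi(x/r)\,dx\le Cr^{-1/7}\|E\|_{7/5}$. Letting $r\to\infty$ forces $\rho=0$.

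## 6. The subsequence in Theorem A is necessary

This section is not used in the proofs above. It shows that the uniqueness clause of [FS, Theorems 1.1 and 1.3] cannot be retained.

**Proposition C.** *There are $0\le f_0\in C_c^\infty(\mathbb R^6)$ and smooth fields $E^\varepsilon$, supported in a fixed compact set and converging in $L^\infty(0,\infty;L^2)$, with the following properties for $B^\varepsilon=0$ and $T=5$. The solutions of (1) have no weak-$*$ limit as $\varepsilon\to0$, and the limit problems in (b) and (c) each have two distinct solutions.*

The scheme of mixing and then unmixing comes from Depauw [D]. See [DEIJ] for cascades of alternating shears, and [CCS] for the failure of selection by smoothing. Here the vector field must have the Newtonian form $(v,E(t,x))$. The recent non-uniqueness result [I] is of a different kind, as it concerns Vlasov–Poisson with a source term.

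*Proof.* We build a convergent sequence of one-dimensional forces $a_n$. Modulo $1$, the force $a_n$ will change most velocities by $\theta_n$, where $\theta_n=0$ for even $n$ and $\theta_n=\frac12$ for odd $n$.

**Step 1: the forces.** Let $\delta\in(0,\frac14)$, to be chosen later. For $j\ge1$, put $k_j=32^j$ and $d_j=\delta\,64^{-j}$. Let $\eta_j\le1/d_j$ be a smooth probability density supported in $[-d_j,d_j]$. Put $q_j=\eta_j*(2^{-j}-|\cdot|)_+$. Then

$$
q_j''(s)=\eta_j(s+2^{-j})-2\eta_j(s)+\eta_j(s-2^{-j})
$$

consists of three disjoint pulses, each with integer integral.

Let $S_j:\mathbb R\to[0,1]$ be smooth and $1$-periodic, with $S_j(y)=y-\lfloor y\rfloor$ whenever $\operatorname{dist}(y,\mathbb Z)\ge\delta2^{-j}$. Define

$$
p_n=1+\sum_{j\le n}k_jq_j,\qquad
a_n(s,y)=\frac1{p_n(s)}\Big(\theta_n\eta_n(s)+\sum_{j\le n}q_j''(s)S_j(k_jy)\Big).
$$

For $|s|\ge\frac34$ we have $p_n=1$ and $a_n=0$.

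For $j\le n$, we have $p_n\ge16^j/64$ on the support of $q_j''$. This is clear for $j=1$. For $j\ge2$ it follows from $q_{j-1}\ge2^{-j}-d_j-d_{j-1}\ge2^{-j-1}$ on that support. Since $\theta_n\eta_n\le|q_n''|$, we obtain

$$
|a_n(s,y)|\le m(s):=128\sum_{j\ge1}16^{-j}|q_j''(s)|.
$$

Now $\|q_j''\|_1=4$ and $\|q_j''\|_2\le4\delta^{-1/2}8^j$. Hence $\|m\|_1<35$ and $m\in L^2$.

For each $s\ne0$, the function $a_n(s,\cdot)$ is eventually independent of $n$. By dominated convergence, $a_n$ converges in $L^2(\mathbb R_s;L^\infty(\mathbb R_y))$.

**Step 2: the trajectories.** Solve $X'=V$, $V'=a_n(s,X)$ from a time $s_0\in[-3,-1]$, with $|X(s_0)|\le1$ and $|V(s_0)|\le\frac16$. On $[s_0,s_0+5]$ we have $|V|\le36$ and $|X|\le181$.

Call the initial point *bad* if

$$
\operatorname{dist}(k_jX(c),\mathbb Z)\le37\,\delta2^{-j}\quad\text{for some } j\le n \text{ and } c\in\{0,\pm2^{-j}\}.
$$

Each of these conditions selects an area at most $C\delta2^{-j}$ in the box $|X|\le181$, $|V|\le36$. The flow preserves area, so the bad points have area at most $C\delta$, with $C$ absolute.

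Take a point that is not bad. During the pulse of $q_j''$ centred at $c$, the quantity $k_jX$ stays within $36k_jd_j=36\,\delta2^{-j}$ of $k_jX(c)$. Therefore $S_j(k_jX)-k_jX$ is a constant integer during that pulse. Now integrate the identity

$$
(p_nV-p_n'X)'=p_na_n-p_n''X=\theta_n\eta_n+\sum_{j\le n}q_j''\,\big(S_j(k_jX)-k_jX\big).
$$

For $s\ge1$ we get $V(s)-V(s_0)\in\theta_n+\mathbb Z$, and so

$$
(-1)^n\cos(2\pi V(s))=\cos(2\pi V(s_0))\ge\tfrac12. \tag{7}
$$

**Step 3: three dimensions.** Choose coordinates with $e=e_1$. Let $f_0$ be a smooth probability density, radial in $v$, supported in $\{|x|\le1,\ |v|\le\frac16\}$. Let $\chi\in C_c^\infty(\mathbb R^3)$ equal $1$ on the ball of radius $200$. Set

$$
E_n(t,x)=\chi(x)\,a_n(t-2-x_2,\,x_1)\,e_1 .
$$

Integration in $x_2$ is integration in $s$, so

$$
\sup_t\|E_n(t)-E_l(t)\|_2\le C\|a_n-a_l\|_{L^2_sL^\infty_y}.
$$

Thus $E_n$ converges to some $E$ in $L^\infty(0,\infty;L^2)$.

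Let $h_n$ be the unique solution of (2) with the smooth field $E_n$, with $B=0$ and datum $f_0$. Its characteristics fix $x_2,x_3,v_2,v_3$. In $(x_1,v_1)$ they are those of Step 2, with $s_0=-2-x_2$.

Fix $\delta$ so small that the bad points have $f_0$-mass at most $\frac16$ for every $n$. Put $\varphi=\chi(x)\chi(v)\cos(2\pi v_1)$. By (7),

$$
(-1)^n\int_4^5\langle h_n(t),\varphi\rangle\,dt\ge\frac56\cdot\frac12-\frac16=\frac14 .
$$

For fixed $n$, Theorem A shows that the solutions of (1) with field $E_n$ converge weakly-$*$ to $h_n$ as $\varepsilon\to0$. We can therefore choose $\varepsilon_n$, strictly decreasing to $0$, so that the solution with field $E_n$ and parameter $\varepsilon_n$ satisfies

$$
(-1)^n\int_4^5\langle f^{\varepsilon_n}(t),\varphi\rangle\,dt\ge\frac15 .
$$

Set $E^\varepsilon=E_n$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$. Then $E^\varepsilon\to E$, but $f^\varepsilon$ has no weak-$*$ limit. Applying Theorem A along even and along odd $n$ gives two distinct solutions $f$ of the same limit problem. Since $f=\int_0^{2\pi}F\,d\tau$, the two profiles $F$ are distinct as well. ∎
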